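\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\numberwithin{equation}{section}

\title[Interpolation in Lipschitz algebras]
{Nevanlinna--Pick interpolation\\ in analytic Lipschitz algebras}
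\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the interpolation problem on an arbitrary subset of the closed unit
disk for the algebras $H^\infty_m=\{f:f^{(m)}\in H^\infty\}$. An interpolant
exists if and only if a family of explicit Pick matrices, indexed by the points
of the disk, is conditionally positive. This determines the minimal norm up to a
factor depending only on $m$. A criterion of the same type is proved for the
Lipschitz algebras $A^\al$ of every nonintegral order. We also compute, up to
constant factors, the largest function of given smoothness with prescribed
zeros. This yields the ideal envelope of $\{f\in A^\al:fB\in A^\al\}$ for every
Blaschke product $B$.
\end{abstract}

\maketitle

\section{Introduction and results}

We write $\D$ for the open unit disk, $\T$ for its boundary, and $H^p$ for the
Hardy spaces on $\D$. Pick's theorem decides, for an arbitrary set
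$E\subset\D$, which functions on $E$ are restrictions of $H^\infty$-functions.
This paper answers the same question for algebras of analytic functions that are
smooth up to $\T$.

Fix $m\in\N$ and $\al$ with $m-1<\al\le m$, and put $\ga:=m-\al$. Let $X^\al$ be
the algebra of analytic functions $f$ on $\D$ with
$$[f]_\al:=\sup_{z\in\D}\,(1-|z|)^\ga|f^{(m)}(z)|<\infty.$$
For $\al<m$ this is the analytic {\it Lipschitz algebra} $A^\al$. For $\al=m$ it
is $H^\infty_m$, where $H^p_m:=\{f:f^{(m)}\in H^p\}$. The members of $X^\al$ and
of $H^2_m$ are continuous on $\cD$, together with their derivatives of order less
than $m$. The notation $U\ls V$ means that $U\le CV$ with $C$ depending only on
$\al$, and $U\asymp V$ means that $U\ls V\ls U$.

Earlier work on interpolation in these algebras has centered on {\it free}
interpolation, that is, on the sets where analyticity places no restriction on
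the data. The basic result is due to Dyn'kin \cite{Dyn}.

\begin{tha} Let $0<\al<1$, and let $E\subset\cD$ be closed. Every function on
$E$ satisfying a Lipschitz condition of order $\al$ extends to an
$A^\al$-function if and only if $E\cap\D$ is separated in the pseudohyperbolic
metric and there is $c>0$ such that $\sup_{\ze\in I}\dist(\ze,E)\ge c|I|$ for all
arcs $I\subset\T$.
\end{tha}

Dyn'kin also treated jets of higher order, and the spaces $H^\infty_m$ were
handled by Bruna and Tugores \cite{BT} and by Shirokov \cite{ShiMS}. We know of
no earlier description of the traces on a general set. The Hahn--Banach theorem
expresses the minimal norm of an interpolant through a dual norm (see
\cite{SZ}), but for $H^\infty_m$ that dual norm is itself given by a best
approximation problem in $L^1$.

Nor can one test the data on subsets of bounded cardinality, as in the real
variable Whitney problem \cite{F}. Take $\ph(z)=\bar z$ on the $N$th roots of
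unity. On any $k$ of these points $z_j$, it is interpolated by the polynomial
$z^{-1}\{1-\prod_j(1-\bar z_jz)\}$, whose coefficients are at most $2^k$. An
interpolant on all $N$ points has $\sum_{l\ge1}\widehat f(lN-1)=1$, so that
$\|f'\|_2\ge cN$.

To state our first result, let
$d\om_a(\eta):=(1-|a|^2)|\eta-a|^{-2}|d\eta|/2\pi$ be the harmonic measure of
$a\in\D$. For $z,w\in\cD$, put
$$K_a(z,w):=\frac1{1-|a|^2}\sum_{n=0}^\infty e_{n,a}(z)\overline{e_{n,a}(w)},$$
where
$$e_{n,a}(z):=\frac{n!}{(n+m)!}\,z^{n+m}
-\bar a\,\frac{(n+1)!}{(n+m+1)!}\,z^{n+m+1}.$$

\begin{thm}\label{thm:pick} Let $m\in\N$, let $E$ be any subset of $\cD$, and
let $\ph:E\to\C$. The following are equivalent.

\smallskip{\rm (i.1)} $\ph=f|_E$ for some $f\in H^\infty_m$.

\smallskip{\rm (ii.1)} There is $M\ge0$ such that, for each $a\in\D$, some
$f_a\in H^2_m$ satisfies
$$f_a|_E=\ph\quad\text{and}\quad\int_\T|f_a^{(m)}|^2\,d\om_a\le M^2.$$

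\smallskip{\rm (iii.1)} There is $M\ge0$ such that
$$\sum_{i,j=1}^Nc_i\bar c_j\left\{M^2K_a(z_i,z_j)
-\ph(z_i)\overline{\ph(z_j)}\right\}\ge0$$
whenever $a\in\D$, $z_1,\dots,z_N\in E$, and $\sum_jc_jz_j^k=0$ for $0\le k<m$.

\smallskip\noindent The least constants $M$ in {\rm (ii.1)} and {\rm (iii.1)}
coincide, and they satisfy
$$M\le\inf\left\{\|f^{(m)}\|_\infty:\,f|_E=\ph\right\}\le C_mM,$$
where $C_m$ depends only on $m$.
\end{thm}

The kernels $K_a$ do not depend on $E$. Families of kernels go back to
Abrahamse's version of Pick's theorem for multiply connected domains \cite{A}.
Since $\|h\|_\infty=\sup_a\|h\|_{L^2(\om_a)}$, the theorem says that the infimum
over interpolants and the supremum over $a$ can be interchanged at a bounded
cost. For $m=0$ and $E\subset\D$, this follows from the theorems of Nehari and
Bonsall (Theorem B below). For $m\ge1$ that argument is unavailable, because the
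$m$th derivatives of the functions vanishing on $E$ do not form an ideal.

The proof rests on a length scale attached to the nodes. Let $Z=\{z_j\}$ be a
sequence of at least $m$ points in $\D$. Repetitions are allowed, and
``$f=g$ on $Z$'' is understood with multiplicities. For $\ze\in\T$, let $d(\ze)$
be the infimum of those $r$ for which $|z_j-\ze|\le r$ holds for at least $m$
indices $j$. Put
$$\En(\ze):=\int_\T\frac{d(\ze)\log^+\!\big(d(\ze)/d(\eta)\big)}
{(d(\ze)+|\ze-\eta|)^2}\,|d\eta|
+\sum_j\frac{d(\ze)(1-|z_j|)}{(d(\ze)+|\ze-z_j|)^2}$$
and
\begin{equation}\label{eqn:delta}
\de(\ze):=\frac{d(\ze)}{1+\En(\ze)}.
\end{equation}
The integral in $\En$ is a local form of the Beurling--Carleson entropy
\cite{C}. The quantity $\de$ refines the scale
$\min(\dist(\ze,Z),1/|B'(\ze)|)$ that Shirokov associates with a Blaschke
product $B$ (see \cite{Shi} and \cite[Section 3]{D}); that scale has no entropy
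term.

For nonintegral $\al$, the function $\de$ enters the criterion itself. Suppose
$Z$ is finite. Let $Lf(\ze)$ be the value at $\ze$ of the polynomial of degree
less than $m$ that interpolates $f$ at the $m$ nodes nearest to $\ze$, ties being
broken by the index. For $f\in H^2_m$ and $a\in\D$, define
\begin{equation}\label{eqn:norma}
\|f\|_a^2:=(1-|a|)^{2\ga}|f^{(m)}(a)|^2
+\int_\T\left(\de^{2\ga}|f^{(m)}|^2+d^{-2\al}|f-Lf|^2\right)d\om_a.
\end{equation}

\begin{thm}\label{thm:frac} Let $m-1<\al<m$. For every finite sequence $Z$ of at
least $m$ points in $\D$ and every polynomial $p$,
$$\inf\left\{[f]_\al:\,f\in A^\al,\ f=p\text{ on }Z\right\}\asymp
\sup_{a\in\D}\,\inf\left\{\|f\|_a:\,f\in H^2_m,\ f=p\text{ on }Z\right\}.$$
\end{thm}

The constants are independent of $Z$, so the theorem also describes $A^\al|_E$
for every $E\subset\cD$; see the end of Section 4. Each infimum on the right is
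a least squares problem. It can be written as a Pick condition for the
reproducing kernel of the Hilbert seminorm \eqref{eqn:norma}, although this
kernel depends on $Z$ and we have no closed formula for it. The Zygmund classes
are not covered by our method.

We turn to zero data. Dyakonov \cite{D} studied the ideals
$$\mathcal I(\al,B):=\{f\in X^\al:\,fB\in X^\al\},$$
where $B$ is a Blaschke product. He showed that for $\al>1$ they need not be
{\it ideal subspaces} of $X^\al$: the conditions $f\in\mathcal I(\al,B)$,
$g\in X^\al$ and $|g|\le|f|$ on $\D$ need not put $g$ in $\mathcal I(\al,B)$. He
then sought the best size condition obeyed by their elements. For $\al\notin\N$,
he found the optimal bound at the zeros when $B=B_0^k$, the zeros of $B_0$ form a
free interpolation set, and $(m-1)/2<k\le m-1$.

The next theorem gives the optimal bound at every point and for every $B$. With
$Z$ the zero sequence of $B$, put
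$$\Om(\ze):=\de(\ze)^\al\prod_j\min\left\{1,\frac{|\ze-z_j|}{\de(\ze)}\right\},
\qquad\ze\in\T.$$
Fewer than $m$ of the factors differ from $1$. We set $\Om(\ze)=0$ if $d(\ze)=0$
or $\En(\ze)=\infty$.

\begin{thm}\label{thm:max} Let $m-1<\al\le m$, and let $B$ be a Blaschke
product, finite or infinite, with at least $m$ zeros. There is a function
$G=BF$, with $F$ outer or identically zero, that has the following properties.

\smallskip{\rm (a)} $[G]_\al\ls1$, and $|G|\asymp\Om$ on $\T$.

\smallskip{\rm (b)} Every $g\in X^\al\cap BH^\infty$ satisfies
$|g|\ls[g]_\al\,|G|$ on $\cD$.

\smallskip\noindent In particular, for all $z\in\D$,
$$\sup\left\{|g(z)|:\,g\in BH^\infty,\ [g]_\al\le1\right\}\asymp
|B(z)|\exp\int_\T\log\Om\,d\om_z.$$
\end{thm}

This is a two-sided quantitative form of the description of Lipschitz zero sets
by Carleson \cite{C} and by Taylor and Williams \cite{TW}. For $\al=1$ and finite
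$B$, Horwitz and Newman \cite{HN} proved that an exact extremal function exists
and that its derivative is a Blaschke product; part (a) gives its size. For
$B=z^N$ we have $\Om\asymp N^{-\al}$, and (b) is the Bohr--Favard inequality up
to a constant.

\begin{cor}\label{cor:hull} Under the hypotheses of Theorem \ref{thm:max}, the
smallest ideal subspace of $X^\al$ containing $\mathcal I(\al,B)$ is
$\{f\in X^\al:\,|f|=O(\Om)\text{ on }\T\}$.
\end{cor}

Indeed, this set is an ideal subspace, and it contains $\mathcal I(\al,B)$ by
Theorem \ref{thm:max}. Division by an inner factor preserves $X^\al$, by
theorems of Havin \cite{H} for $\al<m$ and of Shirokov \cite{Shi} for $\al=m$.
Hence $F\in\mathcal I(\al,B)$. Every $f$ in the set is dominated on $\D$ by a
multiple of $F$, which proves minimality.

Section 2 collects some standard facts. In Section 3 we study $\de$, prove a
Bohr--Favard inequality at that scale, and construct a smoothing procedure that
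preserves the data. The theorems are proved in Sections 4 and 5.

\section{Preliminaries on distances and polynomial interpolation}

For $\ze\in\T$, $0<t\le2$ and $z\in\cD$, write
$$\Pi_{\ze,t}(z):=\frac t{(t+|\ze-z|)^2}.$$
If $z=(1-y)\ze$ with $0<y\le1$, then $|\eta-z|\asymp y+|\eta-\ze|$ on $\T$, so
$d\om_z\asymp\Pi_{\ze,y}|d\eta|$. We shall also use without comment that
$|1+t-\bar\ze z|\asymp t+|\ze-z|$ on $\cD$, and that
$$\int_\T\left\{1+\log\left(1+|\eta-\ze|/t\right)\right\}
\Pi_{\ze,t}(\eta)\,|d\eta|\ls1.$$

\begin{thb} There is an absolute constant $C$ such that, for
$\psi\in L^\infty(\T)$,
$$\inf_{h\in H^\infty}\|\psi-h\|_\infty\le
C\sup_{a\in\D}\,\inf_{h\in H^2}\|\psi-h\|_{L^2(\om_a)}.$$
\end{thb}

The left side is the norm of the Hankel operator with symbol $\psi$, by Nehari's
theorem \cite{N}. The infimum on the right is the norm of the image of the
normalized Szeg\H o kernel at $a$ under that operator. The inequality is
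therefore Bonsall's theorem \cite{B}; see also \cite[Theorem 1.1]{T}.

Put $\Delta(\ze,r):=\{z\in\cD:|z-\ze|\le r\}$, a convex set. From now on, the
letter $P$ denotes a polynomial of degree less than $m$.

\begin{lem}\label{lem:poly} Suppose $f$ is analytic in $\D$, and $f^{(m-1)}$ is
continuous on $\cD$ with oscillation $A$ on $\Delta=\Delta(\ze,r)$. If $P$
interpolates $f$ at $m$ points of $\Delta$, repetitions allowed, then
$|f^{(k)}-P^{(k)}|\ls Ar^{m-1-k}$ on $\Delta$ for $0\le k<m$.
\end{lem}

\begin{proof} After subtracting a Taylor polynomial at $\ze$, we may assume that
$|f^{(k)}|\le Ar^{m-1-k}$ on $\Delta$ for $k<m$. By the Hermite--Genocchi
formula, the divided differences of order $k$ obey the same bound. Newton's
formula then gives $|P^{(k)}|\ls Ar^{m-1-k}$ on $\Delta$.
\end{proof}

By the Hardy--Littlewood theorem, $A\ls[f]_\al r^{1-\ga}$. Thus, for
$f\in X^\al$,
\begin{equation}\label{eqn:rem}
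|f^{(k)}-P^{(k)}|\ls[f]_\al\,r^{\al-k}\quad\text{on }\Delta(\ze,r),
\qquad0\le k<m.
\end{equation}
In particular, the functions with $[f]_\al\le C$ that take prescribed values at
$m$ given points form a compact subset of $C(\cD)$. Since
$[f]_{m-1/2}\le\|f^{(m)}\|_2$, a bound on $\|f^{(m)}\|_2$ likewise gives
equicontinuity.

Finally, every $P$ satisfies
\begin{equation}\label{eqn:polyav}
|P^{(k)}|\ls r^{-k-1}\int_{\T\cap\Delta(\ze,r)}|P|\,|d\eta|
\quad\text{on }\Delta(\ze,r),\qquad r\le1/2.
\end{equation}
This follows from Lagrange's formula at $m$ well separated points of the arc
where $|P|$ is at most a constant times its mean.

\section{Some lemmas}

In this section $Z$ is a finite sequence of at least $m$ nodes in $\D$, and $B$
is its Blaschke product. Then $\de\le d\le2$, the function $\de$ is bounded away
from zero, and $|d(\ze)-d(\eta)|\le|\ze-\eta|$. Fewer than $m$ nodes satisfy
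$|z_j-\ze|<d(\ze)$.

\begin{lem}\label{lem:delta} Let $\ze,\eta\in\T$ and $t=\de(\ze)$.

\smallskip{\rm (a)} One has $\de(\eta)\ls t+|\eta-\ze|$. If
$|\eta-\ze|\le d(\ze)/2$, then $\de(\eta)\asymp t$.

\smallskip{\rm (b)} One has
$$\int_\T\left|\log\frac{\de(\eta)}t\right|\Pi_{\ze,t}(\eta)\,|d\eta|
+\sum_j(1-|z_j|)\,\Pi_{\ze,t}(z_j)\ls1.$$
\end{lem}

\begin{proof} Put $\rho=d(\ze)$, $\rho'=d(\eta)$ and $s=\rho+|\ze-\eta|$, so
that $s\ge\rho'$. For $z\in\cD$ we have
$\rho+|\ze-z|\le(s/\rho')(\rho'+|\eta-z|)$, whence
$$\Pi_{\eta,\rho'}(z)\le\frac{s^2}{\rho\rho'}\,\Pi_{\ze,\rho}(z).$$
Also, $\log^+(\rho'/d)\le\log^+(\rho/d)+\log(s/\rho)$. It follows that
$1+\En(\eta)\ls s^2(\rho\rho')^{-1}(1+\En(\ze))$, or equivalently,
\begin{equation}\label{eqn:harnack}
\de(\ze)/\de(\eta)\ls(s/\rho')^2.
\end{equation}
If $|\eta-\ze|\le\rho/2$, then \eqref{eqn:harnack} and its symmetric counterpart
give $\de(\eta)\asymp t$. Otherwise $\de(\eta)\le\rho'\le3|\eta-\ze|$. This
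proves (a).

By (a), the positive part of the logarithm in (b) makes a bounded contribution,
and so does the arc $|\eta-\ze|\le\rho/2$. Off that arc we have
$\Pi_{\ze,t}\le9(t/\rho)\Pi_{\ze,\rho}$, while \eqref{eqn:harnack} gives
$$\log^+\frac t{\de(\eta)}\le C+2\log\frac s\rho+2\log^+\frac\rho{d(\eta)}.$$
The remaining contribution is thus $\ls(t/\rho)(1+\En(\ze))=1$. In the sum, each
node with $|z_j-\ze|<\rho$ contributes at most $1$. The other nodes together
contribute at most $4(t/\rho)\En(\ze)\le4$.
\end{proof}

We now fix a covering of $\T$. Choose points $\ze_1,\ze_2,\ldots\in\T$
successively, writing
$$t_\nu:=\de(\ze_\nu),\qquad D_\nu(s):=\{z\in\C:|z-\ze_\nu|<st_\nu\}.$$
Each new point is taken outside the disks $D_\mu(1/100)$ already chosen. After
finitely many steps these disks cover $\T$. If $D_\nu(1/4)$ meets $D_\mu(1/4)$
and $\mu\ne\nu$, then Lemma \ref{lem:delta}(a) gives
$t_\mu\asymp t_\nu\asymp|\ze_\mu-\ze_\nu|$. Hence each $D_\nu(1/4)$ meets
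boundedly many others.

Take nonnegative functions $\chi_\nu\in C_c^\infty(D_\nu(1/16))$ and
$\chi^*_\nu\in C_c^\infty(D_\nu(1/10))$, whose derivatives of each order $k$ are
$O(t_\nu^{-k})$, such that
$$\sum_\nu\chi_\nu=1\ \text{ on }\bigcup_\nu D_\nu(1/32),\qquad
\sum_\nu\chi^*_\nu=1\ \text{ on }\bigcup_\nu D_\nu(1/16).$$
Put $\chi_0:=1-\sum_\nu\chi_\nu$; sums over $\nu$ or $\mu$ never include the
index $0$.

A point $a=(1-y)\ze\in\D$ will be called {\it high} if $y\ge\kappa\de(\ze)$. By
Lemma \ref{lem:delta}(a), we can fix $\kappa=\kappa(\al)\in(0,1/100]$ so that
every point of $\cD$ which is not high lies in some $D_\nu(1/32)$. The points
$a_\nu:=(1-\kappa t_\nu)\ze_\nu$ are high. For high $a$, the same lemma gives
\begin{equation}\label{eqn:high}
\de(\eta)\ls|\eta-a|,\qquad\eta\in\T.
\end{equation}

Let $W$ be an outer function with $\log|W|=\sum_\nu\chi_\nu\log t_\nu$ on $\T$.
Thus $|W|\asymp\de$ on $\T$, and $W$ is invertible in $H^\infty$.

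\begin{lem}\label{lem:W} Let $\ze\in\T$ and $t=\de(\ze)$.

\smallskip{\rm (a)} If $a$ is high, then $|W(z)|\ls|1-\bar az|$ on $\D$, and
$$|h^{(m)}(a)|\ls(1-|a|)^{-\ga}\|h/\de^\al\|_{L^2(\om_a)},\qquad h\in H^2.$$

\smallskip{\rm (b)} If $z=(1-y)\ze$ and $0<y\le d(\ze)/2$, then
$|B(z)||W(z)|^\al\ls t^\al e^{-cy/t}$, where $c=c(\al)>0$.

\smallskip{\rm (c)} If $Rt\le d(\ze)/4$, then $|W|\ge te^{-C(1+R)}$ on
$\Delta(\ze,Rt)$.
\end{lem}

\begin{proof} (a) The first bound follows from \eqref{eqn:high} and the maximum
principle. For $|z-a|\le(1-|a|)/2$ we have $\om_z\asymp\om_a$, and therefore
$$|h(z)|\le|W(z)|^\al\int_\T|h/W^\al|\,d\om_z
\ls(1-|a|)^\al\|h/\de^\al\|_{L^2(\om_a)}.$$
Cauchy's estimate gives the second bound.

(b) Put $\rho=d(\ze)$, and let $\En_1$ and $\En_2$ be the integral and the sum
that make up $\En=\En(\ze)$. On the arc $|\eta-\ze|\le\rho/2$, both
$\log(\de(\eta)/t)$ and $\log^+(\rho/d(\eta))$ are bounded. Off that arc,
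$d\om_z\asymp(y/\rho)\Pi_{\ze,\rho}|d\eta|$ and
$$\log\frac{\de(\eta)}t\le\log\frac{d(\eta)}t\le\log(1+\En)
+\log\left(1+\frac{|\eta-\ze|}\rho\right)-\log^+\frac\rho{d(\eta)}.$$
Integrating, we obtain
$$\log\frac{|W(z)|}t\le C+\frac y\rho\left\{C\log(1+\En)-c\,\En_1\right\}.$$
Since $|1-\bar z_jz|\le\rho+|\ze-z_j|$, we also have
$$\log|B(z)|\le-\frac12\sum_j\frac{(1-|z|^2)(1-|z_j|^2)}{|1-\bar z_jz|^2}
\le-\frac y{2\rho}\,\En_2.$$
Together these give $\log(|B||W|^\al/t^\al)\le C'-c'(y/\rho)(1+\En)$ at $z$, and
$(1+\En)/\rho=1/t$.

(c) Let $z=(1-y)\xi\in\Delta(\ze,Rt)$ with $\xi\in\T$. Then $y\le Rt$ and
$|\xi-\ze|\le d(\ze)/2$, so $\de(\xi)\asymp t$. The function
$\log(\de(\eta)/\de(\xi))$ is bounded for $|\eta-\xi|\le d(\xi)/2$. Elsewhere
$d\om_z\ls R\,\Pi_{\xi,\de(\xi)}|d\eta|$. Now apply Lemma \ref{lem:delta}(b).
\end{proof}

Next we construct the extremal function. Put
$$q_\nu(z):=\prod_{j:\,z_j\in D_\nu(1/4)}\frac{z-z_j}{t_\nu},$$
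a polynomial of degree less than $m$. Let $G$ be the product of $B$ and an outer
function, with
$$\log|G|=\sum_\nu\chi_\nu\log\left(t_\nu^\al|q_\nu|\right)\quad\text{on }\T.$$
We call a function {\it tame} on $V_\nu:=\cD\cap D_\nu(1/8)$ if it is $C^\infty$
there and, for each $k\ge0$, its derivatives of order $k$ are bounded by
$C(k,\al)t_\nu^{-k}$.

\begin{lem}\label{lem:G} The functions $W/t_\nu$ and $G/(t_\nu^\al q_\nu)$, and
their reciprocals, are tame on $V_\nu$. Moreover, $|G|\asymp\Om$ on $\T$ and
$[G]_\al\ls1$.
\end{lem}

\begin{proof} Write $t=t_\nu$ and $\Pi=\Pi_{\ze_\nu,t}$. Suppose a real function
$w$ on $\T$ satisfies
\begin{equation}\label{eqn:w}
|w^{(k)}|\le C_kt^{-k}\ \text{ on }\T\cap D_\nu(1/5)\quad(k\ge0),\qquad
\int_\T|w|\,\Pi\,|d\eta|\ls1.
\end{equation}
Then the outer functions with moduli $e^{\pm w}$ are tame on $V_\nu$. To see
this, use a cutoff to write $w=w_1+w_2$, with $w_1$ supported in $D_\nu(1/5)$
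and $w_2=0$ on $D_\nu(1/6)$. The Fourier coefficients of $w_1$ are
$O(t(1+t|n|)^{-k})$ for every $k$, so its Herglotz integral is tame. For
$z\in V_\nu$ and $\eta\in\supp w_2$ we have $|\eta-z|\asymp t+|\eta-\ze_\nu|$.
Hence the Herglotz integral of $w_2$ has bounded real part on $V_\nu$, and its
derivatives of order $k\ge1$ are $O(t^{-k})$.

By Lemma \ref{lem:delta}, $w=\log(|W|/t)$ satisfies \eqref{eqn:w}. This settles
the claim about $W$.

Now let $w=\log|G|-\log(t^\al|q_\nu|)$, so that
$$w=\sum_\mu\chi_\mu\left\{\al\log(t_\mu/t)+\log|q_\mu/q_\nu|\right\}.$$
At points of $D_\nu(1/5)\cap\supp\chi_\mu$, any node that occurs in just one of
$q_\mu$, $q_\nu$ is at distance $\asymp t$. The first condition in \eqref{eqn:w}
follows. For the second, note that
$$|w|\le\al\big|\log(|W|/t)\big|+\big|\log|q_\nu|\big|
+\sum_\mu\chi_\mu\big|\log|q_\mu|\big|.$$
The first two terms have bounded integrals against $\Pi$. On the arc
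$\T\cap D_\mu(1/16)$, the mean of $|\log|q_\mu||$ is bounded, and $\Pi$ is
comparable to a constant because $t_\mu\ls t+|\eta-\ze_\nu|$ there. Since these
arcs have bounded overlap, the third term also has a bounded integral.

The function $G/(t^\al q_\nu)$ is the product of an outer function with modulus
$e^w$ and the Blaschke product $B_\nu$ formed with the nodes outside
$D_\nu(1/4)$. For such nodes and for $z\in D_\nu(1/5)$, both $|z-z_j|$ and
$|1-\bar z_jz|$ are $\gtrsim t+|\ze_\nu-z_j|$. Lemma \ref{lem:delta}(b) then
gives $|B_\nu'/B_\nu|\ls1/t$ on $D_\nu(1/5)$. Since $|B_\nu(\ze_\nu)|=1$, the
functions $B_\nu^{\pm1}$ are bounded on that disk, hence tame on $V_\nu$.

On $\T\cap D_\nu(1/100)$ we now have $|G|\asymp t^\al|q_\nu|\asymp\Om$. On
$V_\nu$ we have $|G^{(m)}(z)|\ls t^{-\ga}\le(1-|z|)^{-\ga}$. The remaining points
of $\D$ are high, and Lemma \ref{lem:W}(a) applies to them because
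$\Om\le\de^\al$.
\end{proof}

We shall need the averaging operator
$$Sv(\ze):=\int_\T\frac{\de(\ze)^2}{(\de(\ze)+|\eta-\ze|)^3}\,v(\eta)\,|d\eta|.$$

\begin{lem}\label{lem:S} {\rm (a)} The norms of $S$ on $L^\infty(\T)$ and on
$L^2(\om_a)$, for high $a$, are bounded by a constant $C_0=C_0(\al)$.

\smallskip{\rm (b)} Let $f\in H^2_m$, $t=\de(\ze)$ and $r\le Rt$. Assume that
$\ga=0$ or $r\le d(\ze)/4$. If $P$ interpolates $f$ at $m$ points of
$\Delta(\ze,r)$, then
$$|f-P|\le C_R\,t^\al\,S\big(\de^\ga|f^{(m)}|\big)(\ze)
\quad\text{on }\Delta(\ze,r),$$
where $C_R$ depends only on $R$ and $\al$.
\end{lem}

\begin{proof} (a) The $L^\infty$ bound is clear. If $a$ is high, then
\eqref{eqn:high} gives $|\eta-a|/|\ze-a|\ls1+|\eta-\ze|/\de(\ze)$. Therefore
$$\frac{|Sv(\ze)|}{|\ze-a|}\ls
\int_\T\frac{|v(\eta)|}{|\eta-a|}\,\Pi_{\ze,\de(\ze)}(\eta)\,|d\eta|.$$
The right side is dominated by the Hardy--Littlewood maximal function of
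$|v(\eta)|/|\eta-a|$, and the maximal theorem in $L^2(\T)$ applies.

(b) Put $\lambda(z):=t^2(1+t-\bar\ze z)^{-3}$ and $h:=f^{(m)}W^\ga\lambda$. Then
$\|h\|_1\asymp S(\de^\ga|f^{(m)}|)(\ze)$. On $\Delta(\ze,r)$ we have
$|f^{(m)}|\le C_Rt^{1-\ga}|h|$, by Lemma \ref{lem:W}(c) when $\ga>0$. Length on a
segment in $\cD$ is a Carleson measure with an absolute constant, so the integral
of $|h|$ over any segment is $\ls\|h\|_1$; see \cite[Chapter II]{G}. The
oscillation of $f^{(m-1)}$ on $\Delta(\ze,r)$ is thus at most
$C_Rt^{1-\ga}\|h\|_1$. Now use Lemma \ref{lem:poly}.
\end{proof}

The next lemma is the Bohr--Favard inequality at the scale $\de$. The series in
its proof is of the kind used in Rubio de Francia's iteration.

\begin{lem}\label{lem:BF} There is a positive linear operator $T$ with the
following properties.

\smallskip{\rm (a)} Suppose $g\in H^2_m$ vanishes on $Z$. Put $v=|g^{(m)}|$ if
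$\ga=0$, and $v=\de^\ga|g^{(m)}|+d^{-\al}|g|$ if $\ga>0$. Then
$|g|\le\de^\al\,Tv$ on $\T$.

\smallskip{\rm (b)} If $a$ is high, then
$\|Tv\|_{L^2(\om_a)}\ls\|v\|_{L^2(\om_a)}$ for all $v\ge0$.

\smallskip{\rm (c)} If $v\ge0$ and $\|v\|_{L^2(\om_{a_\nu})}\le1$, then
$Sv+Tv\ls1$ on $\T\cap D_\nu(1/2)$, and $\|Tv\|_{L^2(\om_z)}\ls1$ for
$z\in\D\cap D_\nu(1/5)$.
\end{lem}

\begin{proof} Let $g$ and $v$ be as in (a), and put $u:=|g|/\de^\al$ on $\T$.
Given $R\ge1$, we claim that
\begin{equation}\label{eqn:self}
u\le C_R\,Sv+CR^2e^{-cR}\,Su,
\end{equation}
with $C$ and $c$ independent of $R$. Fix $\ze\in\T$ and put $t=\de(\ze)$.

{\it Case 1:} $d(\ze)\le8Rt$. If $\ga=0$, apply Lemma \ref{lem:S}(b) with
$r=d(\ze)$ and $P=0$ to get $u(\ze)\le C_RSv(\ze)$. If $\ga>0$, apply it with
$r=t/4$ and with $P$ the Taylor polynomial at $\ze$. Together with
\eqref{eqn:polyav}, this gives
$$|g(\ze)|\ls t^\al Sv(\ze)+\frac1t\int_{\T\cap\Delta(\ze,t/4)}|g|\,|d\eta|.$$
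On this arc $|g|\le d^\al v\le(9Rt)^\al v$, so again $u(\ze)\le C_RSv(\ze)$.

{\it Case 2:} $d(\ze)>8Rt$. Put $y=Rt$ and $z=(1-y)\ze$, and let $P$ be the
Taylor polynomial of $g$ at $z$. Lemma \ref{lem:S}(b) and Cauchy's estimates give
\begin{equation}\label{eqn:taylor}
|g(\ze)|\le|g(\ze)-P(\ze)|+|P(\ze)|\le C_Rt^\al Sv(\ze)
+C\max_{|w-z|\le y/2}|g(w)|.
\end{equation}
Let $|w-z|\le y/2$ and $\xi=w/|w|$. Then $|\xi-\ze|\le3y<d(\ze)/2$ and
$y/2\le1-|w|\le d(\xi)/2$. By Lemmas \ref{lem:delta}(a) and \ref{lem:W}(b),
$$|B(w)||W(w)|^\al\ls t^\al e^{-cR}.$$
With $\lambda$ as in the preceding proof, the function $h=\lambda g/(BW^\al)$ is
in $H^1$, and $\|h\|_1\asymp Su(\ze)$. Hence $|h(w)|\ls y^{-1}Su(\ze)$, while
$|\lambda(w)|\asymp t^2/y^3$. It follows that
$$|g(w)|\ls t^\al R^2e^{-cR}Su(\ze),$$
and \eqref{eqn:self} is proved.

Fix $R=R(\al)$ so that $\eps:=CR^2e^{-cR}\le1/(2C_0)$, and define
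$$T:=C_R\sum_{k=0}^\infty\eps^kS^{k+1}.$$
Since $u$ is bounded, iteration of \eqref{eqn:self} gives (a). Part (b) follows
from Lemma \ref{lem:S}(a).

For $\xi\in\T\cap D_\nu(1/2)$ we have $\de(\xi)\asymp t_\nu$, so
$Sv(\xi)\ls\int v\,d\om_{a_\nu}$ for all $v\ge0$. Applying this to $v$ and to
$\sum_k\eps^kS^kv$ proves the first assertion in (c). If
$z\in\D\cap D_\nu(1/5)$, then $\om_z\ls\om_{a_\nu}$ outside $D_\nu(1/2)$. The
second assertion thus follows from the first and from (b).
\end{proof}

Our last lemma smooths a function at the scale $\de$ without changing it on $Z$.
We correct a smooth interpolant by solving a $\dbar$-equation, following Dyn'kin
\cite{Dyn}. The weighted Cauchy integrals are modeled on those of Jones
\cite{J}.

\begin{lem}\label{lem:smooth} Let $g\in H^\infty$ satisfy
$|g^{(m)}(a)|\ls(1-|a|)^{-\ga}$ at all high points $a$. Suppose that for each
$\nu$ there is a polynomial $P_\nu$ of degree less than $m$ which agrees with $g$
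at the nodes in $D_\nu(1/4)$ and satisfies
$$|g-P_\nu|\ls t_\nu^\al\quad\text{on }\D\cap D_\nu(1/5).$$
Then there is $f\in H^\infty_m$ such that $f=g$ on $Z$, $[f]_\al\ls1$, and
$|f^{(m)}|\ls\de^{-\ga}$ on $\T$.
\end{lem}

\begin{proof} Put $f_0:=\chi_0g+\sum_\mu\chi_\mu P_\mu$. We first check that
\begin{equation}\label{eqn:f0}
\frac{f_0-P_\nu}{t_\nu^\al q_\nu}=\chi_0\,\frac{g-P_\nu}{t_\nu^\al q_\nu}
+\sum_\mu\chi_\mu\,\frac{P_\mu-P_\nu}{t_\nu^\al q_\nu}
\end{equation}
is tame on $V_\nu$. Suppose that $h$ and $h/q_\nu$ are analytic in a disk of
radius $\asymp t_\nu$, and that $|h|\ls t_\nu^\al$ there. Then
$|h/q_\nu|\ls t_\nu^\al$ in the concentric disk of half the radius. This follows
from the maximum principle, applied on an intermediate circle that stays at
distance $\gtrsim t_\nu$ from the zeros of $q_\nu$.

A point of $V_\nu\cap\supp\chi_0$ is high, so it is the center of a disk of
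radius $\asymp t_\nu$ contained in $\D\cap D_\nu(1/5)$. There we take
$h=g-P_\nu$. A point of $V_\nu\cap\supp\chi_\mu$ is the center of a disk of
radius $\asymp t_\nu$ contained in $D_\mu(1/5)\cap D_\nu(1/5)$. There we take
$h=P_\mu-P_\nu$. This polynomial vanishes at the nodes in the disk. It is
$O(t_\nu^\al)$ on the part of the disk inside $\D$, and hence on the whole disk.
Cauchy's estimates now show that \eqref{eqn:f0} is tame.

The function
$$\psi:=\frac{\dbar f_0}G=\sum_\mu\frac{P_\mu-g}G\,\dbar\chi_\mu$$
is smooth in $\D$ and vanishes outside $\bigcup_\mu D_\mu(1/16)$. On $V_\nu$ it
equals $\dbar\{(f_0-P_\nu)/G\}$. By Lemma \ref{lem:G}, $t_\nu\psi$ is tame on
$V_\nu$.

To solve $\dbar U=\psi$, put
$$\phi_\nu(z):=\frac{t_\nu W(z)}{(1+t_\nu-\bar\ze_\nu z)^2},\qquad
\sigma_{\nu\mu}:=\frac{t_\nu t_\mu}{(t_\nu+t_\mu+|\ze_\nu-\ze_\mu|)^2}.$$
For $z\in V_\mu$ we have
\begin{equation}\label{eqn:far}
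t_\nu+|z-\ze_\nu|\asymp t_\nu+t_\mu+|\ze_\nu-\ze_\mu|.
\end{equation}
This is clear if $|\ze_\nu-\ze_\mu|>t_\mu/2$, and otherwise $t_\nu\asymp t_\mu$.
By Lemma \ref{lem:G}, it follows that $\phi_\nu/\sigma_{\nu\mu}$ is tame on
$V_\mu$ and $1/\phi_\nu$ is tame on $V_\nu$. Also,
\begin{equation}\label{eqn:sigma}
\sum_\nu\sigma_{\nu\mu}\ls
\sum_\nu\int_{\T\cap D_\nu(1/4)}\Pi_{\ze_\mu,t_\mu}\,|d\eta|\ls1.
\end{equation}

Extend $\psi_\nu:=\chi_\nu^*\psi/\phi_\nu$ across $\T$, by the usual higher order
reflection and a cutoff, to a $C^m$-function supported in $D_\nu(1)$ whose
derivatives of order $k\le m$ are $O(t_\nu^{-k-1})$. Its Cauchy transform
$U_\nu:=\psi_\nu*(\pi z)^{-1}$ satisfies $\dbar U_\nu=\psi_\nu$ and
$$|\nabla^kU_\nu(z)|\ls(t_\nu+|z-\ze_\nu|)^{-k},\qquad0\le k\le m.$$
Then $U:=\sum_\nu\phi_\nu U_\nu$ solves $\dbar U=\psi$ in $\D$. By
\eqref{eqn:far} and \eqref{eqn:sigma}, $|\nabla^kU|\ls t_\mu^{-k}$ on $V_\mu$ for
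$k\le m$.

The function $f:=f_0-GU$ is analytic in $\D$. The quotient
$$(f-g)/G=\sum_\mu\chi_\mu(P_\mu-g)/G-U$$
is locally bounded in $\D$, so $f=g$ on $Z$. Writing
$f-P_\nu=(f_0-P_\nu)-GU$, we get
$$|f-P_\nu|\ls t_\nu^\al,\qquad|f^{(m)}|\ls t_\nu^{-\ga}\qquad\text{on }V_\nu.$$
Thus $f\in H^\infty_m$, $|f^{(m)}|\ls\de^{-\ga}$ on $\T$, and
$|f^{(m)}(z)|\ls(1-|z|)^{-\ga}$ on each $V_\nu$. We also have $|f-g|\ls\de^\al$
almost everywhere on $\T$. Lemma \ref{lem:W}(a), applied to $f-g$, gives the
required bound for $f^{(m)}$ at the high points.
\end{proof}

\section{Proofs of Theorems \ref{thm:pick} and \ref{thm:frac}}

Both theorems follow from the next statement. For $\al<m$, the seminorm
$\|f\|_a$ is given by \eqref{eqn:norma}. For $\al=m$, we put
$\|f\|_a:=\|f^{(m)}\|_{L^2(\om_a)}$. In both cases
$(1-|a|)^\ga|f^{(m)}(a)|\le\|f\|_a$.

\begin{lem}\label{lem:main} Let $Z$ be as in Section 3, and let $p$ be a
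polynomial. Suppose that for every high point $a$ there is $f_a\in H^2_m$ with
$f_a=p$ on $Z$ and $\|f_a\|_a\le1$. Then there is $f\in X^\al$ with $f=p$ on $Z$
and $[f]_\al\ls1$.
\end{lem}

\begin{proof} Put $v_a:=|f_a^{(m)}|$ if $\ga=0$, and
$v_a:=\de^\ga|f_a^{(m)}|+d^{-\al}|f_a-Lp|$ if $\ga>0$. Since $Lf_a=Lp$, we have
$\|v_a\|_{L^2(\om_a)}\le2$. We abbreviate $f_{a_\nu}$ and $v_{a_\nu}$ to $f_\nu$
and $v_\nu$.

Partition $\T$ into Borel sets $J_\nu\subset D_\nu(1/100)$, and define
$\Psi:=f_\nu$ on $J_\nu$. Let $a$ be high. The difference $f_a-f_\nu$ vanishes on
$Z$, so Lemma \ref{lem:BF}(a) gives $|f_a-f_\nu|\le\de^\al(Tv_a+Tv_\nu)$. By
Lemma \ref{lem:BF}(c), $Tv_\nu\ls1$ on $J_\nu$. Hence
\begin{equation}\label{eqn:psi}
|f_a-\Psi|\ls\de^\al(1+Tv_a)\quad\text{on }\T.
\end{equation}

We apply Theorem B to $\psi:=(\Psi-p)/(BW^\al)$. For high $a$, the function
$h_a:=(f_a-p)/(BW^\al)$ is in $H^\infty$, and $|\psi-h_a|\ls1+Tv_a$ by
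\eqref{eqn:psi}. Lemma \ref{lem:BF}(b) gives $\|\psi-h_a\|_{L^2(\om_a)}\ls1$. A
point $z\in\D$ that is not high lies in some $D_\nu(1/32)$, and then Lemma
\ref{lem:BF}(c) gives $\|\psi-h_{a_\nu}\|_{L^2(\om_z)}\ls1$. Consequently there
is $h\in H^\infty$ with $\|\psi-h\|_\infty\ls1$.

The function $g:=p+BW^\al h$ equals $p$ on $Z$, and $|g-\Psi|\ls\de^\al$. By
\eqref{eqn:psi}, for every high $a$,
\begin{equation}\label{eqn:g}
|g-f_a|\ls\de^\al(1+Tv_a)\quad\text{almost everywhere on }\T.
\end{equation}
It remains to check that $g$ satisfies the hypotheses of Lemma \ref{lem:smooth}.

If $a$ is high, then \eqref{eqn:g} and Lemmas \ref{lem:W}(a) and \ref{lem:BF}(b)
give
$$|g^{(m)}(a)|\le|f_a^{(m)}(a)|+|(g-f_a)^{(m)}(a)|\ls(1-|a|)^{-\ga}.$$
If $z\in\D\cap D_\nu(1/5)$, then $|W(z)|\ls|1-\bar a_\nu z|\ls t_\nu$. By
\eqref{eqn:g} and Lemma \ref{lem:BF}(c),
$$|g(z)-f_\nu(z)|\le|W(z)|^\al\int_\T\frac{|g-f_\nu|}{|W|^\al}\,d\om_z
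\ls t_\nu^\al.$$
Let $P_\nu$ interpolate $f_\nu$ at the nodes in $D_\nu(1/4)$, supplemented by
copies of $\ze_\nu$ to make $m$ points. Lemmas \ref{lem:S}(b) and
\ref{lem:BF}(c) give
$$|f_\nu-P_\nu|\ls t_\nu^\al\,Sv_\nu(\ze_\nu)\ls t_\nu^\al
\quad\text{on }\Delta(\ze_\nu,t_\nu/4).$$
Thus $|g-P_\nu|\ls t_\nu^\al$ on $\D\cap D_\nu(1/5)$, and $P_\nu$ agrees with $g$
at the nodes in $D_\nu(1/4)$. Lemma \ref{lem:smooth} now produces $f$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:pick}.} We may assume that $E$ has more
than $m$ points.

\smallskip (i.1)$\implies$(ii.1). Take $f_a=f$ and $M=\|f^{(m)}\|_\infty$.

\smallskip (ii.1)$\iff$(iii.1). Consider the Hilbert space of those
$f\in H^2_m$ that vanish to order at least $m$ at $0$, with norm $\|f\|_a$. The
functions $z^n(1-\bar az)(1-|a|^2)^{-1/2}$, $n\ge0$, form an orthonormal basis of
$H^2$ in the norm of $L^2(\om_a)$. Hence $K_a$ is the reproducing kernel of our
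space. The functional $f\mapsto\sum c_jf(z_j)$ therefore has squared norm
$\sum c_i\bar c_jK_a(z_i,z_j)$. For the coefficients allowed in (iii.1), it
annihilates the polynomials of degree less than $m$. So (ii.1) implies (iii.1)
with the same $M$.

Conversely, (iii.1) and the Riesz representation theorem give a function $f$
with $\|f\|_a\le M$ and $\sum c_j(f-\ph)(z_j)=0$ for all allowed choices of $z_j$
and $c_j$. Then $\ph-f$ agrees on $E$ with a polynomial $P$ of degree less than
$m$, and we take $f_a=f+P$.

\smallskip (ii.1)$\implies$(i.1). We may assume that $M>0$. By the compactness
noted in Section 2, it suffices to treat a finite set $E=\{z_1,\dots,z_N\}$,
with a constant depending only on $m$. If $E\subset\D$, apply Lemma
\ref{lem:main} with $\al=m$.

If $E$ meets $\T$, consider the problem
\begin{equation}\label{eqn:dil}
f(rz_j)=\ph(z_j),\qquad j=1,\dots,N.
\end{equation}
We claim that it satisfies (ii.1) with constant $2M$ when $r<1$ is close to $1$.
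Let $p_r$ be its Lagrange polynomial, and put $Q_r(z)=\prod_j(z-rz_j)$. Since
$Q_r$ has simple zeros and $m\ge1$, the numbers $(z^kQ_r)^{(m)}(a)$,
$0\le k\le m$, cannot all vanish. Their largest modulus is thus bounded away from
zero for $(r,a)\in[1/2,1]\times\cD$. Hence \eqref{eqn:dil} has polynomial
solutions $h=p_r-\beta z^kQ_r$, with uniformly bounded coefficients, such that
$h^{(m)}(a)=0$. These satisfy
$$\|h\|_a^2\le C'\int_\T|\eta-a|^2d\om_a(\eta)=C'(1-|a|^2),$$
where $C'$ may depend on $E$ and $\ph$ but not on $r$ or $a$. This proves the
claim for $|a|\ge r_0$, with some $r_0<1$ independent of $r$.

For $|a|\le r_0$, the norms $\|f_a^{(m)}\|_2$ are uniformly bounded, so the
functions $f_a$ are equicontinuous on $\cD$. Thus $f_a(rz_j)\to\ph(z_j)$
uniformly in $a$ as $r\to1$. Adding a small Lagrange polynomial to $f_a$ proves
the claim for these $a$.

Lemma \ref{lem:main} now gives a solution $f$ of \eqref{eqn:dil} with
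$\|f^{(m)}\|_\infty\ls M$, and $f(rz)$ solves the original problem. \qed

\medskip\noindent{\it Proof of Theorem \ref{thm:frac}.} Lemma \ref{lem:main}
shows that the left side is $\ls$ the right side. Conversely, suppose $g=p$ on
$Z$ and $[g]_\al\le1$. Let $P_\nu$ interpolate $g$ at the nodes in $D_\nu(1/4)$,
supplemented by copies of $\ze_\nu$. By \eqref{eqn:rem}, the hypotheses of Lemma
\ref{lem:smooth} hold. We obtain $f\in H^\infty_m$ with $f=p$ on $Z$,
$[f]_\al\ls1$, and $\de^\ga|f^{(m)}|\ls1$ on $\T$. Applying \eqref{eqn:rem} to
$f$, with $r=d(\ze)$, gives $|f-Lf|\ls d^\al$ on $\T$. Hence $\|f\|_a\ls1$ for
every $a\in\D$. \qed

\medskip Finally, let $\ph$ be given on an arbitrary set $E\subset\cD$. By
compactness, the least value of $[f]_\al$ over its extensions is the supremum of
the corresponding values for the finite subsets of $E$. For a finite subset that
meets $\T$, this value is the limit, as $r\to1^-$, of the one for
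\eqref{eqn:dil}. Indeed, dilation does not increase $[f]_\al$, and a solution of
the original problem becomes a solution of \eqref{eqn:dil} after a small
polynomial is added. Theorem \ref{thm:frac} therefore describes $A^\al|_E$ for
all $E$.

\section{Proof of Theorem \ref{thm:max}}

Suppose first that $B$ is finite, and let $G$ be the function from Section 3.
Part (a) is contained in Lemma \ref{lem:G}.

To prove (b), let $g\in BH^\infty$ with $[g]_\al\le1$, and put
$u=|g|/\de^\al$ on $\T$. We repeat the proof of \eqref{eqn:self}, using
\eqref{eqn:rem} in place of Lemma \ref{lem:S}(b). In Case 1, \eqref{eqn:rem} with
$r=d(\ze)$ and $P=0$ gives $u(\ze)\le C_R$. In Case 2, the first term on the
right of \eqref{eqn:taylor} becomes $C_Rt^\al$, and the second is estimated as
before. For a suitable $R=R(\al)$, this gives
$\|u\|_\infty\le C_R+\frac12\|u\|_\infty$. Since $u$ is bounded, we conclude that
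$|g|\ls\de^\al$ on $\T$.

Fix $\ze\in\T$ and put $t=\de(\ze)$. From \eqref{eqn:rem} and
\eqref{eqn:polyav} we deduce that $|g^{(k)}|\ls t^{\al-k}$ on $\Delta(\ze,t/4)$
for $k<m$. Let $w_1,\dots,w_k$ be the zeros of $B$ in this set, so that $k<m$.
Then $g(\ze)/\prod_i(\ze-w_i)$ is the divided difference of $g$ at
$w_1,\dots,w_k,\ze$. By the Hermite--Genocchi formula,
$$|g(\ze)|\ls t^{\al-k}\prod_{i=1}^k|\ze-w_i|\ls\Om(\ze)\asymp|G(\ze)|.$$
Since $g/G\in H^\infty$, the maximum principle gives (b).

Now let $B$ be infinite. Let $B_N$ be the product formed with its first $N\ge m$
zeros, and let $d_N$, $\En_N$, $\Om_N$, $G_N$ be the associated functions. Then
$d_N\downarrow d$. If $d(\ze)=0$, then $\Om_N(\ze)\le d_N(\ze)^\al\to0$. If
$d(\ze)>0$, then $d_N(\ze)/d(\ze)\to1$, and monotone convergence gives
$\En_N(\ze)\to\En(\ze)$. In either case $\Om_N(\ze)\to\Om(\ze)$.

The functions $G_N$ vanish at $z_1,\dots,z_m$ and satisfy $[G_N]_\al\ls1$, so a
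subsequence converges uniformly on $\cD$. Its limit $G$ is divisible by $B$, and
it inherits (a) and (b).

Suppose that $G\not\equiv0$, and let $F$ be its outer factor. By the finite case,
$|G|\ls|G_N|$ on $\T$. Since $G_N/B_N$ is outer, it follows that
$|B_NF|\ls|G_N|$ on $\D$. In the limit, $|BF|\ls|G|$ on $\D$. The inner function
$G/(BF)$ is thus bounded away from zero, and so is constant. Absorbing this
constant into $F$, we get $G=BF$. The final formula of the theorem follows from
(a), (b) and the Poisson representation of $\log|F|$. \qed

\begin{thebibliography}{99}

\bibitem{A} M. B. Abrahamse, {\it The Pick interpolation theorem for finitely
connected domains}, Michigan Math. J. {\bf 26} (1979), 195--203.

\bibitem{B} F. F. Bonsall, {\it Boundedness of Hankel matrices}, J. London Math.
Soc. (2) {\bf 29} (1984), 289--300.

\bibitem{BT} J. Bruna and F. Tugores, {\it Free interpolation for holomorphic
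functions regular to the boundary}, Pacific J. Math. {\bf 108} (1983), 31--49.

\bibitem{C} L. Carleson, {\it Sets of uniqueness for functions regular in the
unit circle}, Acta Math. {\bf 87} (1952), 325--345.

\bibitem{D} K. M. Dyakonov, {\it Blaschke products and nonideal ideals in higher
order Lipschitz algebras}, arXiv:1004.1444.

\bibitem{Dyn} E. M. Dyn'kin, {\it Free interpolation sets for H\"older classes},
Mat. Sb. {\bf 109(151)} (1979), 107--128.

\bibitem{F} C. Fefferman, {\it A sharp form of Whitney's extension theorem},
Ann. of Math. (2) {\bf 161} (2005), 509--577.

\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, revised first
edition, Springer, New York, 2007.

\bibitem{H} V. P. Havin, {\it The factorization of analytic functions that are
smooth up to the boundary}, Zap. Nauchn. Sem. LOMI {\bf 22} (1971), 202--205.

\bibitem{HN} A. Horwitz and D. J. Newman, {\it An extremal problem for analytic
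functions with prescribed zeros and $r$th derivative in $H^\infty$}, Trans. Amer.
Math. Soc. {\bf 295} (1986), 699--713.

\bibitem{J} P. W. Jones, {\it $L^\infty$ estimates for the $\bar\partial$
problem in a half-plane}, Acta Math. {\bf 150} (1983), 137--152.

\bibitem{N} Z. Nehari, {\it On bounded bilinear forms}, Ann. of Math. (2)
{\bf 65} (1957), 153--162.

\bibitem{ShiMS} N. A. Shirokov, {\it Free interpolation in the spaces
$C^A_{r,\omega}$}, Mat. Sb. {\bf 117(159)} (1982), 337--358.

\bibitem{Shi} N. A. Shirokov, {\it Analytic functions smooth up to the
boundary}, Lecture Notes in Math. 1312, Springer, Berlin, 1988.

\bibitem{SZ} O. Szehr and R. Zarouf, {\it Interpolation without commutants},
J. Operator Theory {\bf 84} (2020), 239--256.

\bibitem{TW} B. A. Taylor and D. L. Williams, {\it Zeros of Lipschitz functions
analytic in the unit disc}, Michigan Math. J. {\bf 18} (1971), 129--139.

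\bibitem{T} S. Treil, {\it A remark on the reproducing kernel thesis for Hankel
operators}, arXiv:1201.0063.

\end{thebibliography}

\end{document}
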